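# ON ACTIVE BOUNDARIES FOR THE ROBIN PROBLEM: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bass, Burdzy and Chen gave geometric tests that decide, for certain fractal domains, whether the solution of a Robin problem has a positive infimum. We prove these tests, in the plane and in higher dimensions, by inserting two test functions into the weak form of the equation. The argument also removes their technical condition on the Green function and gives criteria that are both necessary and sufficient.

## 1. Introduction

Let $D\subset\mathbb R^d$, $d\ge2$, be a domain with inward normal $\mathbf n$, and let $B_*\subset D$ be a closed ball. We consider the solution of
$$\Delta u=0\ \text{ in } D\setminus B_*,\qquad \frac{\partial u}{\partial\mathbf n}=u\ \text{ on }\partial D,\qquad u=1\ \text{ on }B_*. \tag{1.1}$$
It is the equilibrium density of particles that are emitted by $B_*$ and leak out through $\partial D$. The following terminology and question are due to Bass, Burdzy and Chen [BBC].

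**Definition 1.1.** *The whole surface of $D$ is active* if $\inf_D u>0$. Otherwise *part of the surface is nearly inactive*.

**Problem 1.2.** Decide from the geometry of $D$ which alternative holds.

The main results of [BBC] answer this for a class of simply connected planar domains (Theorem 3.2 there) and a class of domains in dimensions $d\ge3$ (Theorem 4.3 there). The proofs use reflecting Brownian motion on a compactification of $D$, its boundary local time and its Green function. The hard direction is inactivity. It uses conditioned processes, excursion theory and the Ray–Knight theorem. For $d\ge3$ it also needs an extra hypothesis, Condition 4.2, which is verified in examples by a coupling.

Later work treats different hypotheses. Bucur, Giacomini and Nahon [BGN] give a variational proof of activity under an isoperimetric condition, and point out that for some cusps their test appears to be weaker than that of [BBC]. David, Decio, Engelstein, Mayboroda and Michetti [DDEMM] prove activity for another class of rough domains. We know of no other proof of the two theorems of [BBC].

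Our proof rests on the following observation. Let $\sigma$ be surface measure, and let $G$ be the Green operator with Neumann conditions on $\partial D$ and Dirichlet conditions on $B_*$. Formally,
$$1-u=G(u\sigma),\qquad -\log u\le G\sigma .$$
Both relations occur in probabilistic form in [BBC], in the proof of Lemma 2.4 and in Remark 2.5; see also [GH] for bounds of the second type. The point is that the first one gives $(\inf u)\,G\sigma\le1$. So the surface is active exactly when $G\sigma$ is bounded, and nothing needs to be known about the distribution of the local time. We use these relations in weak form, which avoids constructing $G$.

This paper contains the following.

1. Proofs of both parts of both main theorems of [BBC] (Theorems 3.2 and 4.2 below). Beyond basic Sobolev space theory, they use only interior elliptic regularity and classical facts on conformal maps.
2. The converse of the sufficient condition for activity, with area measured by $\sigma$.
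3. The removal of Condition 4.2 of [BBC], and of the regularity assumption on planar blocks.

In two places the proofs in [BBC] use a uniformity that the printed definitions do not spell out. We write it into the definitions; see Remarks 3.5 and 4.6.

The standard example is the cusp $\{0<x_1<1,\ |(x_2,\dots,x_d)|<x_1^p\}$ with $p>1$. At its tip our series behave like $\int_0^1t^{1-p}\,dt$, which gives the threshold $p=2$ of [BBC, Examples 3.4 and 4.13].

Section 2 contains the two test functions and some local estimates. Sections 3 and 4 treat $d=2$ and $d\ge3$, and are independent of each other.

## 2. Two test functions and the Neumann boundary Harnack principle

We write $|\cdot|$ for volume or surface area, according to context. Positive constants $c,C$ may depend on $D$, $B_*$ and the parameters in the definitions, but not on the boundary point or the indices under consideration. We write $a\asymp b$ for $cb\le a\le Cb$. As in [BBC], a domain lies on one side of any Lipschitz piece of its boundary.

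**Definition 2.1** ([BBC])**.** The class $\mathcal D$ consists of the increasing unions $D=\bigcup_m D^m$ of Lipschitz domains with a common Lipschitz constant $\lambda$ such that

(i) $\partial D^m\cap\partial D$ is relatively interior to $\partial D^{m+1}\cap\partial D$, that is, $D$ and $D^{m+1}$ agree near it;

(ii) $\sup_m|\partial D^m|<\infty$ and $|\partial D^m\setminus\partial D|\to0$.

Let $\sigma$ be surface measure on $\partial_LD=\bigcup_m(\partial D^m\cap\partial D)$. It is a finite measure.

In this section $D\in\mathcal D$ and $|D|<\infty$. Put
$$V=\{f\in W^{1,2}_{\rm loc}(D):\ \nabla f\in L^2(D),\ f=0\text{ on }B_*\},\qquad \mathcal E(f,g)=\int_D\nabla f\cdot\nabla g\,dx .$$
Then $(V,\mathcal E)$ is a Hilbert space. Its bounded elements lie in $W^{1,2}(D)$ and have traces on $\partial_LD$. As in [BBC], (1.1) means that $1-u\in V$ and
$$\mathcal E(u,f)=-\int uf\,d\sigma\qquad\text{for all bounded } f\in V. \tag{2.1}$$
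The minimizer of $\mathcal E(u,u)+\int u^2d\sigma$ over $1+V$ is a solution, and $0\le u\le1$ by truncation. Uniqueness follows by testing the difference of two solutions against its truncations.

For $\varepsilon>0$ set
$$v_\varepsilon=\log\frac{1+\varepsilon}{u+\varepsilon}\in V.$$

**Lemma 2.2.** *For every bounded $g\in V$ with $g\ge0$,*
$$(\inf_D u)\int g\,d\sigma\le\mathcal E(g,1-u), \tag{2.2}$$
$$\mathcal E(g,v_\varepsilon)\le\int g\,d\sigma. \tag{2.3}$$
*Moreover $\mathcal E(v_\varepsilon,v_\varepsilon)\le\sigma(\partial D)$. If $0<\delta\le1$ and $u\ge\delta$ on $\partial_LD$, then $u\ge\delta$ in $D$.*

**Proof.** Taking $f=g$ in (2.1) gives (2.2). Taking $f=g/(u+\varepsilon)$ gives
$$\mathcal E(g,v_\varepsilon)+\int_Dg\,|\nabla v_\varepsilon|^2dx=\int\frac{u}{u+\varepsilon}\,g\,d\sigma ,$$
and hence (2.3). For the energy bound take $f=(u+\varepsilon)^{-1}-(1+\varepsilon)^{-1}$. For the last claim take $f=(\delta-u)^+$. This function has zero trace, so $\mathcal E(f,f)=0$ and $f=0$. $\square$

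It remains to find functions $g$ for which $\mathcal E(g,\cdot)$ is an average near a given boundary point, and to estimate $\int g\,d\sigma$. We first collect some local facts.

We use the De Giorgi–Nash–Moser theorem in the following form [GT, Theorems 8.20 and 8.22]. Let $A$ be a bounded, measurable, uniformly elliptic matrix field and $\mathbf b$ a bounded vector field on $B(y,4s)$. Suppose that $h\in W^{1,2}(B(y,4s))$ satisfies
$$\int A\nabla h\cdot\nabla f+\mathbf b\cdot\nabla(hf)=0 \tag{2.4}$$
for all $f\in C_c^\infty(B(y,4s))$. Then $h$ is continuous. If $\mathbf b=0$ and $h\ge0$, then $\sup h\le C\inf h$ on $B(y,s)$, where $C$ depends only on $d$ and the ellipticity bounds.

Call a ball $B(x,r)$ with $x\in\overline D$ *good* if $D\cap B(x,r)$ is the part of the ball above the graph of a $\lambda$-Lipschitz function $\Phi$, in some orthonormal coordinates. Balls contained in $D$ count as good. The reflection in the next proof is standard; compare [BBC, Lemma 2.8] and [Ni].

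**Lemma 2.3.** *There is $\theta=\theta(\lambda)>0$ such that for every good ball $B(x,r)$ there is a connected open set $Q$ with $D\cap B(x,\theta r)\subset Q\subset D\cap B(x,r)$, and the following hold.*

(i) *$|D\cap B(x,s)|\ge cs^d$ for $s\le r$, and $\int_Q|f-f_Q|^2\le Cr^2\int_Q|\nabla f|^2$ for $f\in V$, where $f_Q$ is the mean of $f$ on $Q$.*

(ii) *If $h\in W^{1,2}(D)$, $h\ge0$, and $\mathcal E(h,f)=0$ for all $f\in W^{1,2}(D)$ vanishing outside $Q$, then $\sup h\le C\inf h$ on $D\cap B(x,\theta r)$.*

(iii) *If $B(x,r/2)$ meets $\partial D$, then $\sigma(B(x,r))\ge cr^{d-1}$.*

*Furthermore, $u$ is continuous on $D\cup\partial_LD$.*

**Proof.** The map $T(\tilde y,y_d)=(\tilde y,y_d-\Phi(\tilde y))$ preserves volume and is bi-Lipschitz with constant $L=1+\lambda$. Put
$$Q=T^{-1}\big(B(Tx,r/L)\cap\{y_d>0\}\big),\qquad \theta=1/(4L^2).$$
Every ball centered at $Tx$ meets $\{y_d>0\}$ in a convex set containing half of that ball. This gives (i).

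In the new coordinates the function $h$ in (ii) satisfies (2.4), integrated over $y_d>0$, with $\mathbf b=0$ and with no condition on $f$ along $y_d=0$. Near a point of $\partial_LD$ the same is true of $u$, with $\mathbf b=(0,\dots,0,-\kappa)$ and $\kappa=(1+|\nabla\Phi|^2)^{1/2}$. Indeed, $\kappa$ does not depend on $y_d$, so $\int uf\,d\sigma=-\int_{y_d>0}\kappa\,\partial_d(uf)$.

Let $S$ be the reflection in $\{y_d=0\}$. Extend the solution evenly, and put $A(Sy)=SA(y)S$ and $\mathbf b(Sy)=S\mathbf b(y)$. Then (2.4) holds in all of $B(Tx,r/L)$. This proves (ii) and the continuity of $u$.

For (iii), consider vertical segments of length $r/4$ inside $B(x,r)$ that stand on the graph over a closed $(d-1)$-ball of radius $r/(8L)$. Their upper ends form a compact subset of $D$, so they lie in $D^m$ for large $m$. Each segment then meets $\partial D^m$. Projecting vertically gives $cr^{d-1}\le|\partial D^m\setminus\partial D|+\sigma(B(x,r))$. Let $m\to\infty$. $\square$

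## 3. Simply connected planar domains

Let $D\in\mathcal D$ be a simply connected proper subdomain of $\mathbb C$. Let $z_0$ be the center of $B_*$, and let $\omega(z,\cdot)$ be harmonic measure in $D$.

Fix a prime end $\zeta$. Let $\gamma_1,\gamma_2,\dots$ be disjoint cross cuts that miss $B_*$ and tend to $\zeta$, each separating its predecessor from $\zeta$. Let $\Omega_n$ be the side of $\gamma_n$ away from $z_0$, and put $D_n=\Omega_n\setminus\Omega_{n+1}$. Take a curve from $z_0$ to $\zeta$ that meets each $\gamma_n$ in one point $z_n$. It cuts $\Omega_1$ into two parts $\Omega^\pm$, and we put $D_n^\pm=D_n\cap\Omega^\pm$.

**Definition 3.1** ([BCM], [BBC])**.** This is a system of *hyperbolic blocks* with parameter $c_*>0$ if, for both signs,

(a) $c_*\le\omega(z_0,\partial\Omega^\pm\cap\partial D)\le1/2$;

(b) $\omega(z,\partial D_n^\pm\cap\partial D)\ge c_*$ for $n\ge1$ and $z\in(D\cap\partial D_n^\pm)\cup\{z_{n-1}\}$.

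We always take the parameter small enough that also

(c) $\omega(z_0,\partial\Omega_2\cap\partial D)\ge c_*$.

The normalization (c) is no restriction on a single system. Its role for families of systems is explained in Remark 3.5.

**Theorem 3.2.** (i) *Suppose that each prime end is given a system of hyperbolic blocks, all with the same parameter. Then the whole surface of $D$ is active if and only if*
$$\sup_\zeta\sum_{n\ge1}n\,|\partial D_n\cap\partial D|<\infty. \tag{3.1}$$

(ii) *If some prime end has a system of hyperbolic blocks with $\sum_n n\operatorname{dist}(\gamma_n,\gamma_{n+1})=\infty$, then part of the surface is nearly inactive.*

We need two lemmas. The first uses three classical facts.

- Normalized Riemann maps onto an increasing sequence of simply connected domains converge locally uniformly to the Riemann map onto the union, if the union is not $\mathbb C$ [Po, Theorem 1.8].
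- The derivative of a Riemann map onto a Jordan domain with rectifiable boundary lies in the Hardy space $H^1$, and its norm is the length of the boundary [Po, Theorem 6.8].
- An analytic function $\varphi$ with $\varphi'\in H^1$ is continuous on the closed disc and absolutely continuous on the circle, with speed $|\varphi'|$ [Du, Theorem 3.11].

**Lemma 3.3.** *A Riemann map $\varphi$ onto $D$ has $\varphi'\in H^1$; in particular $D$ is bounded. The measure $\sigma$ equals both length measure on $\partial D$ and the image under $\varphi$ of $|\varphi'(e^{it})|\,dt$.*

**Proof.** Each $D^m$ is bounded, since it is a Lipschitz domain with finite boundary length and unbounded complement. Filling in its holes gives a Jordan domain inside $D$ with boundary length at most $|\partial D^m|$. These domains increase to $D$, so
$$\|\varphi'\|_{H^1}\le\liminf_m|\partial D^m|\le\sigma(\partial D).$$
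The image of $|\varphi'|\,dt$ is length on $\partial D$ counted with multiplicity. It therefore dominates length measure, which dominates $\sigma$. Its total mass is at most that of $\sigma$, so the three measures coincide. $\square$

Let $\psi$ map the upper half plane $\mathbb H$ conformally onto $D$, with $\psi(i)=z_0$ and with $0$ corresponding to $\zeta$. Each point of $\partial_LD$ has exactly one preimage. By Lemma 3.3, and since $\psi'\ne0$ a.e., these preimages fill almost all of $\mathbb R$. So lengths and harmonic measures of boundary arcs can be computed on $\mathbb R$.

The set $\psi^{-1}(B_*)$ lies between two hyperbolic discs about $i$ that do not depend on $\zeta$. Fix $b\in(0,1)$, independent of $\zeta$, such that this set misses $\{|w|\le b\}$. Define
$$J(\zeta)=\frac1\pi\int_{\mathbb R}\log^+\frac b{|x|}\;|\psi'(x)|\,dx .$$
The geometric decay in the next proof goes back to [BCM].

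**Lemma 3.4.** *For a system of hyperbolic blocks at $\zeta$,*
$$1+J(\zeta)\asymp1+\sum_{n\ge1}n\,|\partial D_n\cap\partial D|,\qquad |\partial D_n\cap\partial D|\ge\operatorname{dist}(\gamma_n,\gamma_{n+1}).$$

**Proof.** By (a), the endpoints of $\psi^{-1}(\gamma_n)$ are $a_n^+$ and $-a_n^-$, where $\infty\ge a_1^\pm\ge a_2^\pm\ge\dots>0$. The set $\partial D_n^\pm\cap\partial D$ is the image of $I_n^\pm=\pm[a_{n+1}^\pm,a_n^\pm]$. It joins an endpoint of $\gamma_n$ to an endpoint of $\gamma_{n+1}$, which proves the second claim.

Let $n\ge2$ and $w=\psi^{-1}(z_n)$. By (b), each of $I_{n-1}^\pm$, $I_n^\pm$, $I_{n+1}^\pm$ subtends an angle of at least $\pi c_*$ at $w$. Since both half-axes contain such intervals, $\operatorname{Im}w\ge c|w|$. The three intervals give, in turn,
$$|w|\ge ca_n^\pm,\qquad a_n^\pm-a_{n+1}^\pm\ge c\operatorname{Im}w,\qquad |w|\le Ca_{n+1}^\pm .$$
Hence $a_n^+\asymp a_n^-$ and $c\le a_{n+1}^\pm/a_n^\pm\le1-c$. Also $a_2^\pm\ge c$ by (c), and $a_2^\pm\le C$ by (b) with $n=1$ and $z=z_0$.

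It follows that $1+\log^+(b/|x|)\asymp n$ on $I_n^\pm$ for all $n\ge1$, and that this function is bounded outside $[-a_1^-,a_1^+]$. Integrate it against the finite measure $|\psi'|\,dx$. $\square$

**Proof of Theorem 3.2.** By Lemma 3.4, it is enough to show that $\inf u>0$ if and only if $J$ is bounded. For $0<t<b$ define $g_t\in V$ by
$$g_t(\psi(w))=\frac1\pi\log^+\frac{b}{\max(|w|,t)} .$$
Then $\int g_t\,d\sigma\uparrow J(\zeta)$ as $t\downarrow0$. Let $[f]_t$ be the mean of $f\circ\psi$ on the semicircle $|w|=t$. Conformal invariance of $\mathcal E$ and integration along rays give
$$\mathcal E(g_t,f)=[f]_t-[f]_b,\qquad f\in V. \tag{3.2}$$

If $\inf u>0$, then (2.2) and (3.2) give $J(\zeta)\le1/\inf u$ for every $\zeta$.

Conversely, suppose that $J$ is bounded, and let $\zeta\in\partial_LD$. The function $v_\varepsilon\circ\psi$ vanishes on a fixed disc about $i$, and its energy is at most $\sigma(\partial D)$ by Lemma 2.2. The Poincaré and trace inequalities in $\mathbb H\cap B(0,2)$ therefore give $[v_\varepsilon]_b\le C$. By (2.3) and (3.2),
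$$v_\varepsilon(\zeta)=\lim_{t\to0}[v_\varepsilon]_t\le \sup J+C .$$
Letting $\varepsilon\to0$ shows that $u\ge c$ on $\partial_LD$. By Lemma 2.2, $u\ge c$ in $D$. $\square$

**Remark 3.5.** Condition (c) is not printed in [BBC]. The uniform Green function bound used there presupposes it, and (3.1) would not imply activity without it. We indicate why; this is not used elsewhere.

In $\mathbb H$, let $\gamma_1$ be the broken line through $-b$, $2i\epsilon$, $b$. For $n\ge2$ let $\gamma_n$ be the semicircle of radius $2^{2-n}\epsilon$. Conditions (a), (b) and the regularity condition of [BBC] hold uniformly for small $\epsilon$. If $J(\zeta)<\infty$, the series in (3.1) is at most $|\partial D|+1$ once $\epsilon$ is small. So without (c), (3.1) could be arranged whenever $J$ is finite everywhere.

Now attach to one side of a unit square rectangular teeth of height $4^{-j}$ and width $4^{-3j}$, at distance $2^{-j}$ from a corner. Then $J$ is finite at all polygonal points. At that corner $J\le C\sum j2^{-j}$, because the gap following the $j$-th tooth has harmonic measure at least $c4^{-j}$. But (2.2), with $g$ equal to the height in the $j$-th tooth and zero elsewhere, gives $\inf u\le4^{-j}$ for all $j$.

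## 4. Higher dimensional domains

**Definition 4.1** ([BBC]; see Remark 4.6)**.** Let $d\ge3$. A domain $D\in\mathcal D$ of finite volume belongs to $\mathcal D_1$ if, for some $\alpha\in(0,1)$, every $z\in\partial D$ has a system of the following kind.

There are disjoint connected smooth hypersurfaces $\gamma_n\subset D$, $n\ge1$. Each splits $D$ into two domains $\Omega_n$ and $\Omega_n'$, with $z\in\overline{\Omega_n}$, $B_*\subset\Omega_n'$ and $\Omega_{n+1}\subset\Omega_n$. With $\gamma_0=\partial B_*$ and $r_n=\operatorname{dist}(\gamma_n,\gamma_{n+1})$, we require:

(i) for $n\ge0$, $\alpha\le r_n/r_{n+1}\le1/\alpha$, and $\gamma_n$ is covered by at most $1/\alpha$ balls of radius $r_n/\alpha$;

(ii) for $n\ge0$, a curve $\Gamma_n\subset D$ of length at most $r_n/\alpha$ joins $\gamma_n$ to $\gamma_{n+1}$ and stays at distance at least $\alpha r_n$ from $\partial D$;

(iii) for $n\ge1$ and $x\in\gamma_n$, the ball $B(x,\alpha r_n)$ is good.

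Put $\Omega_{-1}=D$, $\Omega_0=D\setminus B_*$, and
$$D_n=\Omega_n\setminus\overline{\Omega_{n+1}},\qquad R_n=\sum_{k=1}^nr_k^{2-d}.$$

**Theorem 4.2.** *Let $D\in\mathcal D_1$.*

(i) *Choose a system as above for each $z\in\partial D$. The whole surface of $D$ is active if and only if*
$$\sup_{z\in\partial D}\sum_{n\ge1}\sigma(\partial D_n)\,R_n<\infty. \tag{4.1}$$
*In particular, it is active if $\sup_z\sum_n|\partial D_n\cap\partial D|\,R_n<\infty$.*

(ii) *If some boundary point has a system with $\sum_nr_n^{d-1}R_n=\infty$, then part of the surface is nearly inactive.*

We fix $z$ and its system, and record some immediate consequences of the definition. We have $\operatorname{diam}\gamma_n\le Cr_n$ and $R_{n+1}\asymp R_n$. Conditions (i) and (ii) with $n=0$ give $r_0\asymp1$.

Passing to a subarc, we may assume that $\Gamma_n$ lies in $D_n$ except for its endpoints. A point of $\Gamma_n$ at distance $r_n/2$ from $\gamma_n$ is the center of a ball of radius $cr_n$ in $D_n$. Since $|D|<\infty$, it follows that $r_n\to0$.

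Let $K_0=\Gamma_0$ and $K_n=\gamma_n\cup\Gamma_n$ for $n\ge1$. The sets $\gamma_n$ and $K_n$ are connected and have diameter at most $Cr_n$. So for fixed $\eta>0$, any two points of either set are joined by a *chain* of at most $C(\eta)$ points of that set, with steps shorter than $\eta r_n$.

For $x\in K_n$, let $Q_n(x)$ be the set given by Lemma 2.3 for the ball $B(x,\alpha r_n/3)$. It contains $D\cap B(x,\beta r_n)$, where $\beta=\theta\alpha/3$. It is connected, and too small to meet two consecutive surfaces among $\gamma_{n-1},\dots,\gamma_{n+2}$. Hence
$$Q_n(x)\subset U_n:=\Omega_{n-1}\cap\Omega'_{n+2},\qquad\text{and}\quad Q_n(x)\subset\Omega_{n-1}\cap\Omega_{n+1}'\ \text{ if }x\in\gamma_n. \tag{4.2}$$
For the same reason, if $y\in\partial_LD\cap\partial D_n$, then all points of $D$ near $y$ lie in $U_n$. No point lies in more than three of the sets $U_n$.

**Lemma 4.3.** *If $z\in\partial_LD$, then $\operatorname{diam}\Omega_n\to0$.*

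**Proof.** Take an arc from $B_*$ to $z$ that lies in $D$ except for the endpoint $z$. Since $D$ is locally connected at $z$, every $\overline{\gamma_n}$ meets this arc. As $\operatorname{diam}\gamma_n\to0$, a subsequence of the $\gamma_n$ converges to a point of $D\cup\{z\}$.

That point has arbitrarily small neighborhoods $O$ (balls or coordinate cylinders) such that $D\setminus O$ is connected and meets $B_*$. If $\gamma_n\subset O$, then $D\setminus O\subset\Omega_n'$. So $\Omega_m\subset O$ for all $m\ge n$. $\square$

Our test functions are equilibrium potentials. For $n\ge1$, let $e_n$ minimize $\mathcal E(f,f)$ over the closed convex set $\{f\in V:f\ge1\text{ on }\Omega_n\}$. By truncation, $0\le e_n\le1$. Put
$$\rho_n=1/\mathcal E(e_n,e_n),\qquad g_n=\rho_ne_n .$$
By minimality, $\mathcal E(g_n,f)\ge0$ whenever $f\in V$ and $f\ge0$ on $\Omega_n$. Apply this to $f-se_n$ and $te_n-f$. Since $\mathcal E(g_n,e_n)=1$, we obtain for $f\in V$
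$$s\le f\le t\ \text{ on }\Omega_n\quad\Longrightarrow\quad s\le\mathcal E(g_n,f)\le t. \tag{4.3}$$
In particular $\mathcal E(g_n,f)=0$ if $f$ vanishes on $\Omega_n$.

The next lemma is the rule for resistances in series; for its first half compare [NW] and [BBC, Lemma 4.11].

**Lemma 4.4.** $\rho_n\asymp R_n$.

**Proof.** Let $f_k$ equal $\min(1,\operatorname{dist}(\cdot,\gamma_k)/r_k)$ on $D_k$, $0$ outside $\Omega_k$, and $1$ on the rest of $D$. It is locally Lipschitz, its gradient vanishes a.e. off $D_k$, and $\mathcal E(f_k,f_k)\le Cr_k^{d-2}$. So $\sum_{k=0}^{n-1}r_k^{2-d}f_k$ has energy at most $CR_n$ and is at least $cR_n$ on $\Omega_n$. This gives $\rho_n\ge cR_n$.

For the other bound, take $\eta=\alpha\beta/2$ and concatenate chains in $K_0,\dots,K_n$. This gives points $x_0\in\gamma_0,x_1,\dots,x_m\in\gamma_{n+1}$, at most $C$ of them from each $K_k$. To a point $x_j$ from $K_k$ attach the set $A_j=D\cap B(x_j,\eta r_k)$, except that $A_0=B_*\cap B(x_0,\eta r_0)$.

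The sets $A_j$ and $A_{j+1}$ lie in $Q_k(x_j)$ and have volume at least $cr_k^d$. By Lemma 2.3(i), the means of $e_n$ over them differ by at most $Cr_k^{1-d/2}\|\nabla e_n\|_{L^2(U_k)}$. The mean over $A_0$ is $0$, and the mean over $A_m\subset\Omega_n$ is $1$. By the Cauchy–Schwarz inequality,
$$1\le C\sum_{k=0}^nr_k^{1-d/2}\|\nabla e_n\|_{L^2(U_k)}\le C(R_n/\rho_n)^{1/2}.\qquad\square$$

The following estimate replaces the Green function bound of [BBC, Lemma 4.4]. The idea of comparing a potential with a reciprocal capacity comes from [LSW].

**Lemma 4.5.** *For $n,N\ge1$ we have $g_N\le CR_n$ on $\Omega_n'$. If $n<N$, then also $g_N\ge cR_n$ on $\Omega_n$.*

**Proof.** If $n\ge N$, then $g_N\le\rho_N\le CR_n$ everywhere. So let $n<N$. Then $g_N$ is harmonic near $\gamma_n$; let $s$ and $t$ be its infimum and supremum on $\gamma_n$. By (4.2), Lemma 2.3(ii) applies along a chain in $\gamma_n$, and gives $t\le Cs$.

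The functions $(g_N-t)^+\mathbf 1_{\Omega_n'}$ and $(s-g_N)^+\mathbf 1_{\Omega_n}$ belong to $V$ and vanish on $\Omega_N$. They are therefore orthogonal to $g_N$, which says that their energies are zero. Thus $g_N\le t$ on $\Omega_n'$ and $g_N\ge s$ on $\Omega_n$.

Since $g_n$ equals the constant $\rho_n$ on $\Omega_n\supset\Omega_N$, applying (4.3) first for $N$ and then for $n$ gives
$$\rho_n=\mathcal E(g_N,g_n)=\mathcal E\big(\min(g_N,t),g_n\big)\in[s,t].$$
Hence $s\asymp t\asymp\rho_n\asymp R_n$. $\square$

**Proof of Theorem 4.2.** (i) Apply Lemma 4.5 in $U_n$. It shows that the trace of $g_N$ on $\partial_LD\cap\partial D_n$ is at most $CR_{n+2}$ for all $n\ge0$, and at least $cR_n$ for $2\le n\le N$.

Suppose that $\inf u>0$. For any $z$ and any system at $z$, (2.2) and (4.3) give
$$c\sum_{n=2}^N\sigma(\partial D_n)R_n\le\int g_N\,d\sigma\le\frac{\mathcal E(g_N,1-u)}{\inf u}\le\frac1{\inf u}. \tag{4.4}$$
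The term with $n=1$ is at most $C$, so (4.1) follows.

Conversely, assume (4.1) and let $z\in\partial_LD$. By Lemma 4.3, the sets $\partial D_n$, $n\ge0$, cover $\partial_LD\setminus\{z\}$. So (4.3) and (2.3) give
$$\inf_{\Omega_N}v_\varepsilon\le\mathcal E(g_N,v_\varepsilon)\le\int g_N\,d\sigma\le C\sum_{n\ge0}\sigma(\partial D_n)R_{n+2}\le C .$$
As $N\to\infty$ the left side tends to $v_\varepsilon(z)$, by Lemma 4.3 and the continuity of $u$. Letting $\varepsilon\to0$ shows that $u\ge c$ on $\partial_LD$. By Lemma 2.2, $u\ge c$ in $D$.

(ii) Suppose that $\inf u>0$; we show that $\sum r_n^{d-1}R_n<\infty$. If $\overline{\gamma_n}$ meets $\partial D$, then Lemma 2.3(iii) and (4.2) give
$$r_n^{d-1}\le C\big(\sigma(\partial D_{n-1})+\sigma(\partial D_n)\big).$$
By (4.4), the sum over these $n$ is finite.

The definition also allows $\overline{\gamma_n}$ to miss $\partial D$. Then $\gamma_n$ is a closed surface. For large $n$ it is too small to enclose $B_*$, so it encloses $\gamma_{n+1}$. Hence, for some fixed $q<1$,
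$$\operatorname{diam}\gamma_{n+1}\le\operatorname{diam}\gamma_n-2r_n\le q\operatorname{diam}\gamma_n .$$
Consider a maximal run of consecutive large indices of this kind, starting at $m$. For $k\le n$ in the run we get $r_n\le Cq^{n-k}r_k$. Therefore
$$r_n^{d-2}R_n\le Cr_m^{d-2}R_m+C\le Cr_m^{d-2}R_m .$$
So the sum of $r_n^{d-1}R_n$ over the run is at most $Cr_m^{d-1}R_m\le Cr_{m-1}^{d-1}R_{m-1}$. For every run except possibly the first, $m-1$ is one of the indices already treated. Thus the whole series converges. $\square$

**Remark 4.6.** In [BBC, Definition 4.1] the graph condition is printed for balls centered on $\overline{\gamma_n}\cap\partial D$. The proof of Lemma 4.6 there takes the definition to entail more: that $\gamma_n$ is covered by a connected chain of balls of radius comparable to $r_n$, whose doubles either lie in $D$ or meet $\partial D$ in a Lipschitz graph. Both halves of Theorem 4.3 of [BBC] use the resulting Harnack inequality on $\gamma_n$.

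Our condition (iii), together with the connectedness of $\gamma_n$, states this property directly. It belongs in the definition, since otherwise $\gamma_n$ could pass through a very narrow neck of $D$ without touching it, and the series would not register the neck. We make no other use of the further condition in [BBC] that $\partial\Omega_n$ and $\partial\Omega_n'$ be Lipschitz near $\partial D$.
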